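\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hA}{\hat{\mathcal{A}}}
\newcommand{\hO}{\hat{\mathcal{O}}}
\newcommand{\hP}{\hat{\mathcal{P}}}
\newcommand{\hZ}{\hat{\mathcal{Z}}}
\newcommand{\Psc}{\mathcal{P}_{\mathrm{sc}}}
\newcommand{\mfa}{\mathfrak{a}}
\newcommand{\mfc}{\mathfrak{c}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\half}{\frac{1}{2}}

\theoremstyle{plain}
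\newtheorem{THEOREM}{Theorem}
\newtheorem{LEMMA}[THEOREM]{Lemma}

\begin{document}

\begin{center}
\Large\textbf{Scattering theory of the Sutherland and the
Ruijsenaars--Schneider--van Diejen models: all root systems and the exact
range of the boundary couplings}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\begin{abstract}
We construct the action-angle duality and the wave and scattering maps of the
classical hyperbolic Sutherland models, and of the rational and hyperbolic
Ruijsenaars--Schneider--van Diejen models, for every irreducible
crystallographic root system. The hyperbolic $BC_n$ van Diejen model with
five independent couplings is included. Whenever the dynamics is complete,
the scattering map is given by an explicit factorized formula. We find
necessary and sufficient conditions on the boundary couplings for the dynamics
to be complete, and for the model to be a pure soliton system.
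\end{abstract}

\section{Introduction}
The repulsive Calogero--Moser--Sutherland systems and their relativistic
versions, the Ruijsenaars--Schneider--van Diejen (RSvD) models
\cite{RS,vD}, are expected to scatter like solitons. That is, the asymptotic
momenta should be conserved up to the action of the Weyl group, and the phase
shift should be a sum of rank one contributions. For the root systems of type
$A$ this was proved by Ruijsenaars \cite{R88}, who discovered the action-angle
duality along the way. Pusztai established the duality \cite{P12} and the
factorization \cite{P13} for the hyperbolic $BC_n$ Sutherland and the rational
$BC_n$ RSvD models, and asked in \cite{P13} for the pure soliton systems
attached to arbitrary root systems. For the hyperbolic $BC_n$ van Diejen
model, which degenerates to both of these, the one-particle case was treated
in \cite{R08}. For general $n$, self-duality and factorization were proved in
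\cite{PG,P17} for a subfamily containing two of the five couplings. On the
algebraic side, Chalykh \cite{Cha} derived Lax matrices for all root systems
from the double affine Hecke algebra (DAHA). Extending Oblomkov's work in type
$A$ \cite{Ob}, Chalykh and Ryan \cite{CR} completed the complexified phase
space of the five-parameter model with generic couplings and integrated the
flows on it. Scattering theory needs additional information of a real nature,
namely that the particles never collide and that the actions are real and
regular. In this paper we supply this information for all root systems, with
no genericity assumption.

The richest of our models is the hyperbolic $BC_n$ van Diejen system. It is
defined for $q_1>\dots>q_n>0$ and $p\in\bR^n$ by the Hamiltonian
\be
H=\sum_{a=1}^n\cosh(p_a)\frac{\sqrt{Q(\cosh q_a)}}{\sinh^2q_a}
\prod_{b\neq a}u(q_a-q_b)u(q_a+q_b)+\Phi(q),
\label{HvD}
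\ee
where $u(s)=(1+g\sinh^{-2}(s/2))^{1/2}$ and
\begin{gather}
Q(x)=(Ax+B)^2+(x^2-1)(x^2-1+2Cx+D),\label{Q}\\
\Phi=\frac{B+A}{4g}\Big[\prod_{a}\Big(1+\frac{g}{\sinh^2\frac{q_a}2}\Big)-1\Big]
+\frac{B-A}{4g}\Big[\prod_{a}\Big(1-\frac{g}{\cosh^2\frac{q_a}2}\Big)-1\Big].
\label{PhivD}
\end{gather}
The pair coupling $g>0$ is arbitrary. On the real boundary couplings
$A,B,C,D$ we impose only that $Q>0$ on $(1,\infty)$, so that the square
roots are smooth and positive. The dual model is obtained by exchanging $B$
and $C$. The subfamily of \cite{PG,P17} has $A=B=C=0$ and $g,D\in(0,1]$.

We show that the flow of \eqref{HvD} is complete if and only if
\be
A+B>0\qquad\text{or}\qquad A+B=0<2C+D,
\label{cond}
\ee
and that in this entire range the scattering map exists and factorizes. A
complete model is a pure soliton system, meaning that in addition all
trajectories are asymptotically free, if and only if
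\be
A+C>0\qquad\text{or}\qquad A+C=0<2B+D.
\label{dcond}
\ee
The same statements hold for the $BC_n$ Sutherland model, where $A=B=0$. For
the root systems of types $A$, $D$, $E$, $F$ and $G$, all models with positive
couplings are pure soliton systems. These results are contained in theorems
\ref{T_main} and \ref{T_rat}, of which the two theorems of \cite{P13} are
special cases.

Our proof uses no Lax matrix. In section \ref{S_prelim} we define the models
and recall how the duality of the DAHA identifies two Poisson algebras of
observables. In section \ref{S_dual} we show that this identification matches
at least one real state with a real dual state, and we spread the matching
over the phase space by means of the flows. In section \ref{S_scat} we read
off the temporal asymptotics. There we also describe almost every trajectory
when \eqref{dcond} fails. Section \ref{S_disc} compares the results with
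\cite{P13} and lists what remains open.

\section{Preliminaries}
\label{S_prelim}
We treat two regimes in parallel. In the \emph{relativistic} regime the model
and its dual are hyperbolic RSvD systems. In the \emph{non-relativistic}
regime the model is a Sutherland system and its dual is a rational RSvD
system.

\subsection{Root data}
Let $\Sigma$ be an irreducible reduced crystallographic root system in an
$n$-dimensional Euclidean space $\mfa$, with simple roots $\alpha_i$, coroots
$\alpha^\vee=2\alpha/|\alpha|^2$, open positive chamber $\mfc$, Weyl group $W$
and longest element $w_0$. We also need a second root system
$\hat\Sigma=\{\hat\alpha\mid\alpha\in\Sigma\}$ and two lattices $L$, $\hat L$.
\begin{itemize}
\item In the \emph{reduced case}, $\Sigma$ has type $A_n$ ($n\geq2$), $D_n$
($n\geq 4$), $E_6$, $E_7$, $E_8$, $F_4$ or $G_2$. Either $\hat\alpha=\alpha$ for
all $\alpha$, or $\hat\alpha=\alpha^\vee$ for all $\alpha$. We let $L,\hat L$ be
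the weight lattices of $\Sigma,\hat\Sigma$, and $\omega_i\in L$ the fundamental
weights.
\item In the \emph{$BC_n$ case} ($n\geq1$) we take
$\Sigma=\{\pm e_a,\pm e_a\pm e_b\mid a\neq b\}$, $\hat\alpha=\alpha$,
$L=\hat L=\bZ^n$ and $\omega_i=e_1+\dots+e_i$. As usual, the types $A_1$,
$B_n$ and $C_n$ arise by specializing the boundary couplings.
\end{itemize}
In the non-relativistic regime we always take $\hat\alpha=\alpha$. Let $\cO$
and $\hO$ be the sets of roots of minimal length in $\Sigma$ and $\hat\Sigma$.
In the reduced case they are irreducible root systems of rank $n\geq2$.

Let $\cA$ be the complex span of the functions $e^{\nu\cdot q}$, $\nu\in L$.
Let $\hA$ be the span of the $e^{\nu\cdot\lambda}$, $\nu\in\hat L$, in the
relativistic regime, and the algebra of polynomials in $\lambda\in\mfa$
otherwise. Their elements are called real if they are real valued on $\mfa$.
The algebra $\cA^W$ is freely generated by
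$m_i=\sum_{\nu\in W\omega_i}e^{\nu\cdot q}$, and $\hA^W$ has real free
generators $\varphi_1,\dots,\varphi_n$. Both families separate the $W$-orbits
in $\mfa$. Their Jacobians are constant multiples of the Weyl denominators
(of type $C_n$ for the lattice $\bZ^n$, and the product of the positive roots
for polynomials), so they do not vanish on $\mfc$. We write $d\in\hA^W$ for the
square of the Jacobian of the $\varphi_i$.

The free Hamiltonians are
\be
h(\lambda)=\half\sum_{\nu\in\hO}e^{\nu\cdot\lambda}\ \ \text{(rel.)},\qquad
h(\lambda)=\half|\lambda|^2\ \ \text{(non-rel.)},\qquad
\hat h(q)=\half\sum_{\nu\in\cO}e^{\nu\cdot q}.
\ee
They are $W$-invariant with positive definite Hessians. Comparing the
gradients at a point and at its mirror image, we get
\be
\operatorname{sgn}(\alpha\cdot\nabla h(x))
=\operatorname{sgn}(\alpha\cdot\nabla\hat h(x))
=\operatorname{sgn}(\alpha\cdot x)\qquad(\alpha\in\Sigma,\ x\in\mfa).
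\label{sign}
\ee
The phase spaces $\cP\ni(q,p)$ and $\hP\ni(\lambda,\theta)$ are two copies of
$\mfc\times\mfa$, with bracket
$\{F,G\}=\partial_qF\cdot\partial_pG-\partial_pF\cdot\partial_qG$ on $\cP$ and
likewise on $\hP$. By $q\to\infty$ we mean that $\alpha_i\cdot q\to\infty$ for
all $i$.

\subsection{The models}
Fix $W$-invariant couplings $g_\alpha>0$. In the $BC_n$ case $g_\alpha=g$ for
the long roots, while the roots $\pm e_a$, which we call \emph{boundary
roots}, carry the couplings $A,B,C,D$ instead. In the reduced case we regard
\eqref{cond} and \eqref{dcond} as satisfied.

\medskip\noindent\emph{The relativistic regime.}
For $s>0$ put $u_\alpha(s)=(1+g_\alpha\sinh^{-2}(s/2))^{1/2}$, except that
$u_\alpha(s)=Q(\cosh s)^{1/4}/\sinh s$ for the boundary roots. We have
$u_\alpha(s)^2=c_\alpha(s)c_\alpha(-s)$, where, respectively,
\be
c_\alpha(s)=\frac{\sinh(s/2+\ri\mu_\alpha)}{\sinh(s/2)}
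\qquad\text{and}\qquad
c_\alpha(s)^2=\frac{4\prod_{r=1}^4\sinh(s/2+\ri\kappa_r)}{\sinh^2s}.
\label{c}
\ee
Here the complex parameters are chosen so that $\sin^2\mu_\alpha=g_\alpha$,
with $\mu_\alpha$ constant on $W$-orbits, and
\be
Q(x)=\prod_r(x-\cos2\kappa_r),\quad
B+A=-4\prod_r\sin\kappa_r,\quad B-A=-4\prod_r\cos\kappa_r .
\label{kappa}
\ee
Since $Q(\pm1)=(B\pm A)^2$, the first equation implies the other two up to
signs, which can be adjusted by $\kappa_1\mapsto-\kappa_1$ and
$\kappa_1\mapsto\pi-\kappa_1$. For $\nu\in\hat L$ let
\be
U_\nu(q)=\prod_{\alpha>0}u_\alpha(\alpha\cdot q)^{|\nu\cdot\hat\alpha^\vee|},
\qquad
V_\nu(q)=\prod_{\alpha\in\Sigma,\ \nu\cdot\alpha>0}
c_\alpha(\alpha\cdot q)^{\nu\cdot\hat\alpha^\vee}.
\label{UV}
\ee
The boundary roots occur with even exponents. The shifted momenta
\be
\tilde p=p+\sum_{\alpha>0}\hat\alpha^\vee
\log\frac{u_\alpha(\alpha\cdot q)}{c_\alpha(\alpha\cdot q)}
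\qquad\text{satisfy}\qquad
V_\nu e^{\nu\cdot\tilde p}=U_\nu e^{\nu\cdot p},
\label{shift}
\ee
and $(q,\tilde p)$ have canonical brackets, because the shift is a gradient.
The hyperbolic RSvD Hamiltonian is
\be
H=\half\sum_{\nu\in\hO}U_\nu(q)e^{\nu\cdot p}+\Phi(q),\qquad
\Phi(q)=\half\sum_{\nu\in\hO}\big(V_\nu(\infty)-V_\nu(q)\big).
\label{H}
\ee

The dual objects $\hat u_\alpha$, $\hat c_\alpha$, $\hat U_\nu$, $\hat V_\nu$
($\nu\in L$), $\tilde\theta$, $\hat\Phi$ and $\hat H$ on $\hP$ are defined by
the same formulae after exchanging $\alpha$ with $\hat\alpha$ and $\cO$ with
$\hO$, keeping $\mu_\alpha$, and replacing $\kappa$ by $\hat\kappa$, where
$2\hat\kappa_1=\sum_r\kappa_r$ and
$\hat\kappa_1+\hat\kappa_r=\kappa_1+\kappa_r$ for $r=2,3,4$. Expanding
\eqref{kappa} we find
\begin{gather*}
2C=-\sum_r\cos2\kappa_r,\qquad 2B=-\sum_r\cos2\hat\kappa_r,\\
2A=\sum_r\cos2(\hat\kappa_1-\kappa_r),\qquad
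2(A^2+D-2)=\sum_{r<s}\sum_\pm\cos2(\kappa_r\pm\kappa_s).
\end{gather*}
The last two sums are invariant under the involution
$\kappa\mapsto\hat\kappa$. Hence it exchanges $B$ with $C$ and fixes $A$ and
$D$, so $Q$ becomes
\be
\hat Q(y)=(Ay+C)^2+\epsilon(y)\big(\epsilon(y)+2By+D\big),
\qquad\epsilon(y)=y^2-1 .
\label{hQ}
\ee

\medskip\noindent\emph{The non-relativistic regime.}
The Sutherland Hamiltonian is
\be
H=\half|p|^2+\sum_{\alpha>0}
\frac{2g_\alpha}{|\alpha|^2\sinh^2(\alpha\cdot q/2)},
\label{HS}
\ee
where the term of a boundary root $e_a$ is to be replaced by
$(2C\cosh q_a+D)/(2\sinh^2q_a)$, with arbitrary $C,D\in\bR$. We set $A=B=0$
and define $\hat Q$ by \eqref{hQ} with $\epsilon(y)=2y$. The rational RSvD
Hamiltonian $\hat H$ is given by the dual versions of \eqref{UV}--\eqref{H}
with
\be
\hat c_\alpha(s)=1+\frac{2\ri\sqrt{g_\alpha}}s,\qquad
\hat u_\alpha(s)^2=1+\frac{4g_\alpha}{s^2}.
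\ee
For the boundary roots we take instead
$\hat c_\alpha(s)^2=(1+\ri\kappa_1/s)(1+\ri\kappa_2/s)$ and
$\hat u_\alpha(s)^4=\hat Q(s^2/2)/s^4$, where now $\kappa_1\kappa_2=C$ and
$\kappa_1^2+\kappa_2^2=D$.

\begin{LEMMA}
\label{L_pot}
The potentials $\Phi$ and $\hat\Phi$ are real. In the $BC_n$ case \eqref{H}
coincides with \eqref{HvD}, and the rational model has
$\hat\Phi=\frac{C}{4g}\big[\prod_a(1+4g\lambda_a^{-2})-1\big]$.
\end{LEMMA}

\begin{proof}
Anti-invariants are divisible by the Weyl denominator. Therefore a
$W$-invariant rational function whose only poles are simple ones along the
zeros of this denominator has no poles at all. If it also tends to zero as
$q\to\infty$, it vanishes. Thus $\Phi$ is determined by its double poles.

In the reduced case only $V_{\pm\hat\gamma}$, with $\hat\gamma\in\hO$, can
have a double pole along $e^{\gamma\cdot q}=1$. Their factors with
$\alpha\neq\pm\gamma$ come in pairs $\{\alpha,-s_\gamma\alpha\}$, and on
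$e^{\gamma\cdot q}=1$ such a pair gives $u_\alpha(\alpha\cdot q)^2$. So the
leading singular part of $\Phi$ is $g_\gamma\sinh^{-2}(\gamma\cdot q/2)$ times
a product of factors $u_\alpha^2$. This has real coefficients, whence
$\Phi=\overline\Phi$. In the $BC_n$ case the same pairing and \eqref{kappa}
show that the leading singular parts at $e^{q_a}=\pm1$ are
\[
\frac{B\pm A}{\sinh^2q_a}\prod_{b\neq a}\Big(1+\frac{2g}{\pm\cosh q_b-1}\Big),
\]
in agreement with \eqref{PhivD}. The same argument applies to $\hat\Phi$. In
the rational $BC_n$ case its leading singular part at $\lambda_a=0$ is
$C\lambda_a^{-2}\prod_{b\neq a}(1+4g\lambda_b^{-2})$.
\end{proof}

We say that \emph{the dual model is defined} if we are in the reduced case, or
if $\hat Q(y)>0$ for all $y>1$ (relativistic regime), respectively for all
$y>0$ (non-relativistic regime). The boundary interaction is governed by the
polynomial
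\be
R(x,y)=(x^2-1)\epsilon(y)-2Axy-2By-2Cx-D .
\ee
Its discriminant with respect to $x$ is $4\hat Q(y)$. In the relativistic
regime its discriminant with respect to $y$ is $4Q(x)$, and for $x>1$ the
larger of its two roots is
\be
y_*(x)=\frac{\sqrt{Q(x)}+Ax+B}{x^2-1}.
\ee
From \eqref{Q} we see that $y_*(x)\to1$ as $x\to\infty$, and that under
\eqref{cond} we have $y_*(x)\to\infty$ as $x\downarrow1$.

\begin{LEMMA}
\label{L_def}
If \eqref{cond} holds, then the dual model is defined.
\end{LEMMA}

\begin{proof}
In the relativistic regime fix $y>1$. The function $y-y_*(x)$ changes sign at
some $x>1$. Since $y_*(x)$ is a simple root, $R(\cdot,y)$ changes sign there
too, so its discriminant is positive. In the non-relativistic regime the claim
follows from the identity
\be
\hat Q(s^2/2)=(s^2-C)^2+(2C+D)s^2,
\label{hQnr}
\ee
since $2C+D>0$.
\end{proof}

\subsection{Background material from double affine Hecke algebras}
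Let $\hbar$ be an indeterminate. In the relativistic regime let $\bD$ be the
algebra of finite sums $\sum a_{\nu,w}e^{\nu\cdot\tilde p}w$, where
$\nu\in\hat L$, $w\in W$, $a_{\nu,w}\in\mathrm{Frac}(\cA)[[\hbar]]$, and
$e^{\nu\cdot\tilde p}$ is the shift $q\mapsto q+\hbar\nu$. We use the following
results of Cherednik, Noumi and Sahi \cite{Sahi}, for which we refer to
\cite[Chapter 4]{Mac} and \cite{St}. The Hecke parameters are
$e^{\ri\mu_\alpha}$, the Askey--Wilson parameters at $\hbar=0$ are
$e^{2\ri\kappa_r}$, and our $Y^\nu$ is the $Y^{-\nu}$ of \cite{Mac}.
\begin{itemize}
\item[(H1)] The DAHA is a subalgebra $\bH\subset\bD$ with
$\bC[[\hbar]]$-basis $X^\eta T_wY^\nu$ ($\eta\in L$, $w\in W$, $\nu\in\hat L$).
Here $X^\eta=e^{\eta\cdot q}$, and $Y^\nu Y^{\nu'}=Y^{\nu+\nu'}$. Besides the
$X^\eta$, it is generated by the elements of length zero of
$W\ltimes\hat L$ and by operators $T_i=\tau_i+c_i(s_i-1)$, $0\leq i\leq n$,
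where $\tau_i\in\bC^*$ and the $c_i$ are non-zero at $\hbar=0$.
\item[(H2)] The map
$X^\eta T_wY^\nu\mapsto\hat X^\nu\hat T_{w^{-1}}\hat Y^\eta$ is an
anti-isomorphism onto the DAHA of the dual data.
\item[(H3)] For $\varphi\in\hA^W$, the element $\varphi(Y)$ acts on invariant
functions as a difference operator. At $\hbar=0$ its coefficients have poles
only along the Weyl denominator, and they are power series in the
$e^{-\alpha_i\cdot q}$. If $\varphi$ is the orbit sum of $\omega$, the shifts
lie in the convex hull of $W\omega$, and for $\nu\in W\omega$ the coefficient
of $e^{\nu\cdot\tilde p}$ at $\hbar=0$ is $V_\nu$. The constant term of the
operator is $\varphi(\tilde p+\rho)$, with $\rho\in\mfa_\bC$ independent of
$\varphi$. (This is the eigenvalue formula of the Macdonald--Koornwinder
polynomials.)
\end{itemize}
In \cite{Mac} the parameters are positive numbers. However, the structure
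constants and the numerators of the coefficients are Laurent polynomials in
the parameters, so these identities hold for all non-zero values. Moreover,
the basis in (H1) stays linearly independent in $\bD/\hbar\bD$. Indeed, the
product of the $T_i$ along a reduced word in $W\ltimes\hat L$ is triangular in
the Bruhat order, and its leading coefficient does not vanish at $\hbar=0$.

In the non-relativistic regime $\bD$ consists of differential-reflection
operators, with $\tilde p=\hbar\partial_q$. The degenerate DAHA $\bH$ is
generated by $\cA$, $W$ and the commuting operators
\[
Y_\xi=\xi\cdot\tilde p+\sum_{\alpha>0}k_\alpha(\alpha\cdot\xi)
\Big(\frac1{1-e^{-\alpha\cdot q}}(1-s_\alpha)-\half\Big)\qquad(\xi\in\mfa).
\]
We take $k_\alpha=-4\ri\sqrt{g_\alpha}/|\alpha|^2$. In the $BC_n$ case the sum
includes the roots $2e_a$, with $k_{e_a}=-2\ri\kappa_2$ and
$k_{2e_a}=\ri(\kappa_2-\kappa_1)$. We need the following counterparts of the
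above facts \cite{Op,Che}; see also \cite{EFM} for $BC_n$.
\begin{itemize}
\item[(H4)] For homogeneous $\varphi\in\hA^W$, the element $\varphi(Y)$ acts on
invariants as a differential operator with principal part $\varphi(\tilde p)$,
whose coefficients are power series in the $e^{-\alpha_i\cdot q}$. At
$\hbar=0$, in terms of
$p=\tilde p+\half\sum_{\alpha>0}k_\alpha\coth(\alpha\cdot q/2)\alpha$, its
constant term is $\varphi(p)$, and $h(Y)$ gives \eqref{HS}.
\item[(H5)] The algebra $\bH$ is the graded Hecke algebra of $W\ltimes L$, and
its monomial basis remains independent in $\bD/\hbar\bD$. Inducing from the
trivial character of $W\ltimes L$ gives a second realization, also faithful at
$\hbar=0$. There $Y_\xi$ acts as $\xi\cdot\lambda$ and the simple reflections
act as $1+\hat c_i(s_i-1)$. The statements of (H3) on poles, shifts and extreme
coefficients hold for $f\in\cA^W$, with $\hat V_\nu e^{\nu\cdot\tilde\theta}$
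in place of $V_\nu e^{\nu\cdot\tilde p}$, where $e^{\nu\cdot\tilde\theta}$ is
the shift $\lambda\mapsto\lambda-\hbar\nu$.
\end{itemize}
The passage to the classical limit below follows \cite{EG,Ob}. We work with the
centre rather than the spherical subalgebra, so that no parameter values have
to be excluded.

\begin{LEMMA}
\label{L_alg}
Suppose that the dual model is defined. There are Poisson algebras
$\cZ\supset\cA^W$ and $\hZ\supset\hA^W$ of complex valued real-analytic
functions on $\cP$ and $\hP$, and an algebra isomorphism
$\cZ\to\hZ$, $F\mapsto F^\flat$, with $\{F,G\}^\flat=-\{F^\flat,G^\flat\}$.
Writing $H_\varphi$ for the preimage of $\varphi\in\hA^W$, they have the
following properties.
\begin{itemize}
\item[\rm(a)] Each element of $\hZ$ is a $W$-invariant finite sum
$\sum_{\nu\in L}a_\nu(\lambda)e^{\nu\cdot\tilde\theta}$ with
$a_\nu\in\hA[d^{-1}]$. In $m_i^\flat$ all $\nu$ lie in the convex hull of
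$W\omega_i$, and $a_\nu=\hat V_\nu$ for $\nu\in W\omega_i$. In the
non-relativistic regime the elements of $\cZ$ are polynomials in $p$.
\item[\rm(b)] Near $q=\infty$ there is a convergent expansion
$H_\varphi=\varphi(p)+\sum_{\beta}G_\beta(p)e^{-\beta\cdot q}$, where $\beta$
runs over the non-zero sums of simple roots. If $\varphi$ is real, then so is
$H_\varphi$.
\item[\rm(c)] We have $H=H_h$ and $\hat H=\hat h^\flat$.
\end{itemize}
\end{LEMMA}

\begin{proof}
Let $\cZ$ be the centre of $\bH/\hbar\bH\subset\bD/\hbar\bD$. Its elements
commute with the $X^\eta$, so they contain no $w\neq1$. They commute with the
$T_i$ (respectively $s_i$), $1\leq i\leq n$, so they are $W$-invariant. Thus
they are functions of $(q,\tilde p)$, and they are central in $\bD/\hbar\bD$.
For $F,G\in\cZ$ the class of $-[F,G]/\hbar$ modulo $\hbar$ is therefore
independent of the lifts of $F,G$ to $\bD$. Lifts without reflections show that
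it equals $\{F,G\}$. Lifts in $\bH$ and the Jacobi identity show that it lies
in $\cZ$. Define $\hZ$ in the same way on the dual side. Then (H2) or (H5)
gives the isomorphism, and in both cases it reverses the bracket. The
inclusions $\cA^W\subset\cZ$ and $\hA^W\subset\hZ$ are clear. So $H_\varphi$,
the class of $\varphi(Y)$, contains no reflections, and it equals the classical
limit of the operator in (H3) or (H4). Part (a) follows from (H3) and (H5).

The expansion in (b) follows from (H4), or from (H3) and \eqref{shift}. In the
latter case the constant term is $\varphi(p+\rho')$ with a fixed $\rho'$, and
$e^{\nu\cdot\rho'}=1$ for all $\nu\in\hat L$, since the extreme coefficients
$U_\nu$ tend to $1$.

The difference operators belonging to $h$ and $\hat h$ involve only shifts by
the short roots and by zero, and they map $1$ to a constant. This gives (c)
up to additive constants. These vanish by the expansion just proved or, in
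the rational case, because $\hat h$ acts on $1$ by $\hat h(0)$. For the
Sutherland Hamiltonian (c) is part of (H4).

Finally, let $\varphi$ be real. As $H$ is real and $\{H_\varphi,H\}=0$, the
function $G=\operatorname{Im}H_\varphi$ commutes with $H$, and it has no
constant term. Suppose that $G\neq0$, and let $G_\beta e^{-\beta\cdot q}$ be a
non-zero term of $G$ with $\beta$ of minimal height. Then the coefficient of
$e^{-\beta\cdot q}$ in $\{G,H\}$ is $-(\beta\cdot\nabla h)G_\beta\neq0$, a
contradiction.
\end{proof}

\section{Action-angle duality}
\label{S_dual}

\subsection{Completeness of the flows}
The potential $\Phi$ in \eqref{H} need not be bounded from below. To keep the
particles away from the walls we therefore use the observable
\be
K=\{\hat h,\{\hat h,H\}\}
=\half\sum_{\nu\in\hO}(\nu\cdot\nabla\hat h(q))^2U_\nu(q)e^{\nu\cdot p}
\ \geq\ \half\sum_{\nu\in\hO}(\nu\cdot\nabla\hat h(q))^2U_\nu(q),
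\label{K}
\ee
which belongs to $\cZ$ and does not contain $\Phi$.

\begin{LEMMA}
\label{L_complete}
{\rm(i)} If \eqref{cond} holds, then the flow of $H_\varphi$ is complete for
every real $\varphi\in\hA^W$. If \eqref{cond} fails, then the flow of $H$ is
incomplete.

{\rm(ii)} Let the dual model be defined. If \eqref{dcond} holds, then the flow
of every real valued $f^\flat$, $f\in\cA^W$, is complete. If \eqref{dcond}
fails, then the flow of $\hat H$ is incomplete.
\end{LEMMA}

\begin{proof}
We prove (i) in four steps and then give the changes needed for (ii).

\emph{Step 1: local form at the boundary.} In the $BC_n$ case let
$x=\cosh q_n$, and let $y$ be the one-particle Hamiltonian of the last
particle. In the two regimes it reads
\be
y=\frac{\sqrt{Q(x)}\cosh p_n+Ax+B}{x^2-1}\qquad\text{and}\qquad
y=\frac{p_n^2}2+\frac{2Cx+D}{2(x^2-1)}.
\ee
Near a configuration with $q_1>\dots>q_{n-1}>q_n=0$ we write
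\be
H=Gy+H',
\label{split}
\ee
where $G=\prod_{b<n}u(q_b-q_n)u(q_b+q_n)\geq1$ in the relativistic regime and
$G=1$ otherwise. Both $G$ and $H'$ are independent of $p_n$ and even in $q_n$.
The pole of \eqref{PhivD} at $x=1$ is the same as that of
$G(Ax+B)/(x^2-1)$. Hence $G$ and $H'$ are analytic in $x$ near $1$ and in the
variables of the other particles. Locally in $q$, the function $H'$ is bounded
from below.

\emph{Step 2: observables cannot blow up.} Assume \eqref{cond}, so that lemma
\ref{L_alg} applies by lemma \ref{L_def}. Let $F\in\cZ$, and let $N$ be the
finite $W$-invariant set of exponents occurring in $F^\flat$. The derivation
$\{\cdot,H_\varphi\}$ corresponds to
$\partial=\nabla\varphi\cdot\partial_\theta$, and
$\prod_{\nu\in N}(\partial-\nu\cdot\nabla\varphi)$ annihilates $F^\flat$. This
is a monic polynomial in $\partial$ with coefficients in $\hA^W$, and these
coefficients correspond to conserved quantities. So along a trajectory of
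$H_\varphi$ the function $F$ solves a linear differential equation with
constant coefficients. In particular it is bounded on bounded time intervals.

\emph{Step 3: sufficiency.} If a trajectory had a finite lifetime, it would
contain a sequence which leaves every compact subset of $\cP$, and on which
every $F\in\cZ$ is bounded. Since $\hat h(q)$ is bounded, we may assume that
$q\to q^*\in\overline\mfc$. If $q^*\in\mfc$, the bound on $H$ gives a bound on
$p$, which is impossible. So $q^*$ lies on a wall. For the Sutherland model
this forces $H\to\infty$, a contradiction. It remains to treat \eqref{H}.

In the reduced case $u_\alpha(s)\geq1$, and $u_\alpha(s)\geq c/s$ for bounded
$s>0$. Here and below $c$ denotes positive constants. If $q^*=0$, then
$\sum_\nu(\nu\cdot\nabla\hat h)^2\geq c|q|^2$. Also $U_\nu\geq c|q|^{-3}$ for
all $\nu\in\hO$, since the root parallel to $\nu$ has exponent $2$ and some
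other positive root is not orthogonal to $\nu$. Thus $K\to\infty$. If
$q^*\neq0$, the roots vanishing at $q^*$ span a subspace $\mfa'$ different
from $0$ and $\mfa$. As $\hO$ is irreducible and spans $\mfa$, some $\nu\in\hO$
lies neither in $\mfa'$ nor in its orthogonal complement. The first property
and \eqref{sign} give $\nu\cdot\nabla\hat h(q^*)\neq0$, and the second gives
$U_\nu\to\infty$. Again $K\to\infty$, a contradiction.

In the $BC_n$ case \eqref{cond} implies $\sqrt{Q(\cosh s)}\geq cs$ for bounded
$s>0$. So for $a<n$ the terms $\nu=\pm e_a$ of \eqref{K} give
\[
K\geq\frac{c\,q_a}{(q_a-q_{a+1})(q_a+q_{a+1})}\geq\frac{c}{2(q_a-q_{a+1})}.
\]
Hence $q_1^*>\dots>q_{n-1}^*>q_n^*=0$. But then $y\geq y_*(x)\to\infty$, and
$H\to\infty$ by \eqref{split}. This contradiction proves completeness.

\emph{Step 4: necessity.} Put $\xi=\{x,y\}$. A direct computation gives
$\xi^2=R(x,y)$, and therefore
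\be
\{x,y\}=\xi,\qquad\{x,\xi\}=\tfrac12R_y,\qquad\{\xi,y\}=\tfrac12R_x .
\label{cubic}
\ee
(In the relativistic regime this is a form of the cubic surface attached to
the rank one DAHA, cf.\ \cite{CR}.) The map $(q_n,p_n)\mapsto(x,y,\xi)$ is a
diffeomorphism onto the part of the surface $\xi^2=R$ on which $x>1$ and, in
the relativistic regime, $(x^2-1)y>Ax+B$. By \eqref{split} and \eqref{cubic},
the equations of motion extend analytically across $x=1$ in the variables
$x,y,\xi$ and $q_b,p_b$ ($b<n$), and they preserve the surface.

Suppose that \eqref{cond} fails. Then $R(1,y)=-2(A+B)y-2C-D\geq0$ for large
$y$. Start the extended flow at $x=1$ and $\xi=\sqrt{R(1,y)}$, with $y$ large.
If $\xi>0$, then $\dot x=G\xi>0$. If $\xi=0$, then $A+B=0$, so $R_y=0$ at the
initial point, $\dot x=0$ and $\ddot x=G^2R_x/2>0$. In both cases $x>1$ for
small $t>0$. For these $t$ we also have $(x^2-1)y>Ax+B$, because $A+B\leq0$ and
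$y$ is large. We have found a trajectory in $\cP$ that reaches $q_n=0$ as
$t\downarrow0$.

In the relativistic regime (ii) is (i) for the dual data. For the rational
model, step 2 holds because $\{\cdot,f\}$ acts locally nilpotently on
polynomials in $p$. Steps 1, 3 and 4 apply to $\hat H$, with
$\{h,\{h,\hat H\}\}$ in place of $K$ and with the roles of $x$ and $y$
exchanged. Now the position variable is $y=\lambda_n^2/2$, and the one-particle
Hamiltonian is $x=(\hat Q(y)^{1/2}\cosh\theta_n+C)/(2y)$. We again have
$\{y,x\}^2=R$, the physical part of the surface is given by $y>0$ and $2xy>C$,
and at the wall $R(x,0)=-2Cx-D$. Under \eqref{dcond} we have
$\hat Q(s^2/2)^{1/2}\geq cs$, and $x\to\infty$ as $y\downarrow0$. If
\eqref{dcond} fails, then $C\leq0$, and $R(x,0)\geq0$ and $R_y>0$ for large
$x$. These are the properties used above.
\end{proof}

\subsection{The duality map}
In this subsection we assume \eqref{cond}. For $z\in\cP$ the character
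$\varphi\mapsto H_\varphi(z)$ of $\hA^W$ is the evaluation at some
$\lambda\in\mfa_\bC$, which we call a \emph{spectral value} of $z$. It is
unique up to $W$ and the periods of $\hA$. Let
\be
\Psc=\{z\in\cP\mid z\text{ has a spectral value in }\mfc\}.
\ee
The image of $\mfc$ under $(\varphi_1,\dots,\varphi_n)$ is open in $\bR^n$. So
by lemma \ref{L_alg}(b) the set $\Psc$ is open and non-empty.

We call $\lambda\in\mfa_\bC$ \emph{generic} if $d(\lambda)\neq0$ and
$\hat V_\nu(\lambda)\neq0$ for all $\nu\in L$. Every $\lambda\in\mfc$ is
generic, since $\hat V_\nu\hat V_{-\nu}=\hat U_\nu^2>0$ there. For generic
$\lambda$ and $\tilde\theta\in\mfa_\bC$ we write $z\sim(\lambda,\tilde\theta)$
if $F(z)=F^\flat(\lambda,\tilde\theta)$ for all $F\in\cZ$. We use the same
symbol for points of $\hP$. If $z(t)$ is a trajectory of $H_\varphi$ and
$\hat z(t)$ is a trajectory of $\hat H$, then
\begin{align}
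z(0)\sim(\lambda,\tilde\theta)\quad&\Longrightarrow\quad
z(t)\sim(\lambda,\tilde\theta+t\nabla\varphi(\lambda)),\label{flow1}\\
(q,p)\sim\hat z(0)\quad&\Longrightarrow\quad
(q,p+t\nabla\hat h(q))\sim\hat z(t).\label{flow2}
\end{align}
Indeed, in each case the values of $F$ and $F^\flat$ are analytic in $t$, and
by lemma \ref{L_alg} all their derivatives agree at $t=0$.

\begin{LEMMA}
\label{L_lift}
If $z\in\cP$ has a generic spectral value $\lambda$, then
$z\sim(\lambda,\tilde\theta)$ for some $\tilde\theta\in\mfa_\bC$. If
$z\in\Psc$, then $z\sim\hat z$ for some $\hat z\in\hP$.
\end{LEMMA}

\begin{proof}
Let $S=\{\varphi\in\hA^W\mid\varphi(\lambda)\neq0\}$. Let $\cB$ be the algebra
of finite sums $\sum a_\nu e^{\nu\cdot\tilde\theta}$ with
$a_\nu\in S^{-1}\hA$, and let $\cB'$ be the subalgebra generated by
$S^{-1}\hA$ and $\hZ$. The derivations
$\{\varphi_i,\cdot\}=\nabla\varphi_i\cdot\partial_\theta$ preserve $\cB'$.
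Since $d\in S$, so do all partial derivatives with respect to $\theta$. Hence
$\cB'$ contains each single term $a_\nu e^{\nu\cdot\tilde\theta}$ of each of its
elements. In particular it contains $\hat V_\nu e^{\nu\cdot\tilde\theta}$ for
$\nu\in W\omega_i$. The function $\hat V_\nu$ has no zero on $W\lambda$, so it
is a unit of $S^{-1}\hA$. As the orbits $W\omega_i$ generate $L$ as a monoid,
$\cB'=\cB$.

Now $\hA$ is a finite $\hA^W$-module, so $\cB$ is a finite module over its
subalgebra $S^{-1}\hZ$. The character $F^\flat\mapsto F(z)$ extends to
$S^{-1}\hZ$, and then to $\cB$ by the lying-over theorem. The extension is the
evaluation at a point $(w\lambda,\tilde\theta')$ with $w\in W$. The elements of
$\hZ$ are $W$-invariant, so the first claim follows.

Let $\lambda\in\mfc$, and let $\theta\in\mfa_\bC$ correspond to $\tilde\theta$
under the dual version of \eqref{shift}. The vector $v=\nabla h(\lambda)$ lies
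in $\mfc$ by \eqref{sign}. So, by \eqref{flow1} and lemma \ref{L_alg}(a), the
trajectory of $H$ through $z$ satisfies
\be
m_i(q(t))=\hat U_{\omega_i}(\lambda)e^{\omega_i\cdot(\theta+tv)}
\big(1+O(e^{-rt})\big)\qquad(t\to\infty)
\label{lead}
\ee
with some $r>0$. The left hand side is positive, so $e^{\omega_i\cdot\theta}>0$
for all $i$. Thus $\theta$ may be taken real.
\end{proof}

\begin{THEOREM}
\label{T_dual}
Assume \eqref{cond}. There is a unique map $\Psi\colon\hP\to\cP$ such that
$F\circ\Psi=F^\flat$ for all $F\in\cZ$. It is an anti-symplectic
diffeomorphism onto $\Psc$, and
\be
H\circ\Psi=h(\lambda),\qquad \hat h(q)\circ\Psi=\hat H .
\label{AA}
\ee
Moreover, $\Psc=\cP$ if and only if \eqref{dcond} holds.
\end{THEOREM}

\begin{proof}
Consider $J=(m_i,\{m_i,H\})_{i=1}^n\colon\cP\to\bR^{2n}$. We have
$\{m_i,H\}=\nabla m_i\cdot\partial_pH$, and the Hessian of $H$ with respect to
$p$ is positive definite. So $J$ is a diffeomorphism onto an open set, and its
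components lie in $\cZ$. The same holds for
$\hat J=(\varphi_i,\{\varphi_i,\hat H\})_{i=1}^n$ on $\hP$. Consequently the
relation $\sim$ is a bijection between a subset $\hP'\subset\hP$ and a subset
of $\cP$. By lemma \ref{L_lift} the latter subset is $\Psc$, so $\hP'$ is not
empty.

By \eqref{flow1} and lemma \ref{L_complete}(i), the set $\hP'$ is invariant
under the flows of the $\varphi_i$. By \eqref{flow2} it is invariant under the
local flow of $\hat H$. The corresponding vector fields and their commutators
span every tangent space of $\hP$, because $\hat J$ is a coordinate system. By
the Chow--Rashevskii theorem \cite{Chow}, any two points of $\hP$ are joined by
finitely many arcs of these flows. Hence $\hP'=\hP$, and $\sim$ defines a
bijection $\Psi\colon\hP\to\Psc$. It is analytic, since $J\circ\Psi=J^\flat$.
It reverses the brackets of the coordinates $J$, so it is an anti-symplectic
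diffeomorphism. Equation \eqref{AA} is lemma \ref{L_alg}(c).

Suppose that \eqref{dcond} holds. The functions $m_i^\flat=m_i\circ\Psi$ are
real, so their flows are complete by lemma \ref{L_complete}(ii). Thus $\Psc$ is
invariant under the flows of the $m_i$ and of $H$, and the Chow--Rashevskii
theorem gives $\Psc=\cP$. Conversely, suppose that $\Psc=\cP$. The flow of
$\hat h(q)$ on $\cP$ is complete, so by \eqref{AA} the flow of $\hat H$ is
complete. Now lemma \ref{L_complete}(ii) gives \eqref{dcond}.
\end{proof}

\section{Scattering theory}
\label{S_scat}
The asymptotic states will belong to the manifolds
$\cP^\pm=\mfa\times(\pm\mfc)$, with coordinates $(x,y)$ and symplectic form
$\sum_a\dd x_a\wedge\dd y_a$. As in \cite{R88,P13}, we obtain the wave maps by
composing the duality map with explicit canonical transformations.

\subsection{Scattering properties of the hyperbolic models}
Let $H$ be the RSvD Hamiltonian \eqref{H} or the Sutherland Hamiltonian
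\eqref{HS}. For $\lambda\in\mfc$ define
\be
\Delta(\lambda)=\sum_{\alpha>0}\alpha^\vee
\ln\big(\hat u_\alpha(\hat\alpha\cdot\lambda)^2\big).
\label{Delta}
\ee
For the van Diejen model \eqref{HvD} the components of this vector are
\be
\begin{split}
\Delta_a(\lambda)={}&\sum_{b\neq a}\operatorname{sgn}(b-a)
\ln\Big(1+\frac g{\sinh^2\frac{\lambda_a-\lambda_b}2}\Big)\\
&+\sum_{b\neq a}\ln\Big(1+\frac g{\sinh^2\frac{\lambda_a+\lambda_b}2}\Big)
+\ln\frac{\hat Q(\cosh\lambda_a)}{\sinh^4\lambda_a}.
\end{split}
\ee

\begin{LEMMA}
\label{L_asym}
Assume \eqref{cond}. Let $(q(t),p(t))$ be the trajectory of $H$ starting at
$\Psi(\lambda,\theta)$. There is an $r>0$ such that, as $t\to\pm\infty$,
\be
q(t)=q^\pm+t\nabla h(p^\pm)+O(e^{-r|t|}),\qquad p(t)=p^\pm+O(e^{-r|t|}),
\ee
where
\be
(q^+,p^+)=\big(\theta+\tfrac12\Delta(\lambda),\lambda\big),\qquad
(q^-,p^-)=\big(w_0(\theta-\tfrac12\Delta(\lambda)),w_0\lambda\big).
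\label{data}
\ee
\end{LEMMA}

\begin{proof}
Let $v=\nabla h(\lambda)\in\mfc$ and $t\to\infty$. We use \eqref{lead}, in which
$\hat U_{\omega_i}=e^{\omega_i\cdot\Delta/2}$. On $\mfc$ we have
$e^{\omega_i\cdot q}\leq m_i(q)\leq|W|e^{\omega_i\cdot q}$, so
$q(t)=tv+O(1)$. After decreasing $r$ this gives
$m_i(q(t))=e^{\omega_i\cdot q(t)}(1+O(e^{-rt}))$. Taking logarithms in
\eqref{lead}, we obtain the claim for $q(t)$.

By conservation of energy $p(t)$ is bounded. Lemma \ref{L_alg}(b) then gives
$\varphi_i(p(t))=\varphi_i(\lambda)+O(e^{-rt})$. The $\varphi_i$ separate the
orbits and are local coordinates at each point of $W\lambda$. Hence
$p(t)=w\lambda+O(e^{-rt})$ for a fixed $w\in W$. It follows that
$\dot q=\partial_pH\to wv$, so $wv=v$ and $w=1$.

As $t\to-\infty$, the dominant term of $m_i^\flat$ is the one with
$\nu=w_0\omega_i$, and $\hat U_{w_0\omega_i}=e^{-w_0\omega_i\cdot\Delta/2}$. The
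same argument gives $q(t)=w_0(\theta-\Delta/2+tv)+O(e^{-r|t|})$ and $w=w_0$.
\end{proof}

We call $z\in\cP$ \emph{free at $\pm\infty$} if its trajectory satisfies
$p(t)\to p^\pm$ and $q(t)-t\nabla h(p^\pm)\to q^\pm$ as $t\to\pm\infty$, for
some $(q^\pm,p^\pm)\in\cP^\pm$. On such states the wave maps are defined by
$W_\pm(z)=(q^\pm,p^\pm)$.

\begin{THEOREM}
\label{T_main}
Let $H$ be a hyperbolic RSvD Hamiltonian \eqref{H} or a Sutherland Hamiltonian
\eqref{HS}. Its flow is complete if and only if \eqref{cond} holds. In that
case the following statements are true.
\begin{itemize}
\item[\rm(i)] A state is free at $+\infty$ if and only if it is free at
$-\infty$. The set of these states is $\Psc$, and the wave maps
$W_\pm\colon\Psc\to\cP^\pm$ are symplectomorphisms.
\item[\rm(ii)] The scattering map $S=W_+\circ W_-^{-1}\colon\cP^-\to\cP^+$ is
the symplectomorphism
\be
S(x,y)=\big(w_0x+\Delta(w_0y),\,w_0y\big).
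\label{S}
\ee
\item[\rm(iii)] All states are free if and only if \eqref{dcond} holds.
\end{itemize}
In particular, in the reduced case {\rm(i)} and {\rm(ii)} hold with $\Psc=\cP$
for all positive couplings.
\end{THEOREM}

\begin{proof}
The claim on completeness is lemma \ref{L_complete}(i). By lemma \ref{L_asym},
the points of $\Psc$ are free in both time directions. Conversely, let $z$ be
free at $\pm\infty$. Then $q(t)\to\infty$ by \eqref{sign}, and lemma
\ref{L_alg}(b) gives $H_\varphi(z)=\varphi(p^\pm)$ for all $\varphi$. Hence
$z\in\Psc$.

Let $\cT_\pm\colon\hP\to\cP^\pm$ be the bijections
$(\lambda,\theta)\mapsto(q^\pm,p^\pm)$ given by \eqref{data}. Since
$\alpha^\vee$ is parallel to $\hat\alpha$, the vector field $\Delta$ is a
gradient, so the $\cT_\pm$ are anti-symplectic. We have
$W_\pm=\cT_\pm\circ\Psi^{-1}$ and $S=\cT_+\circ\cT_-^{-1}$. All claims now
follow from theorem \ref{T_dual}.
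\end{proof}

The proofs of lemma \ref{L_asym} and of (i)--(iii) apply equally to the flow of
$H_\varphi$, for any real $\varphi$ with $\nabla\varphi(\mfc)\subset\mfc$, and
they give the same wave maps. This covers the Hamiltonians attached to
minuscule weights, such as that of \cite{RS} in the centre of mass frame.

\subsection{Scattering properties of the rational RSvD models}
Consider a rational model $\hat H$ which is defined and satisfies
\eqref{dcond}. Then \eqref{cond} holds automatically. This is clear if $C=0$,
and for $C>0$ it follows from \eqref{hQnr} at $s^2=C$. Thus $\Psi$ maps $\hP$
onto the whole Sutherland phase space.

\begin{LEMMA}
\label{L_rat}
Let $(\lambda(t),\theta(t))$ be the trajectory of $\hat H$ starting at
$\Psi^{-1}(q,p)$. As $t\to\pm\infty$,
\be
\lambda(t)=\lambda^\pm+t\nabla\hat h(\theta^\pm)+O(|t|^{-1}),\qquad
\theta(t)=\theta^\pm+O(t^{-2}),
\ee
where $(\lambda^+,\theta^+)=(p,q)$ and $(\lambda^-,\theta^-)=(w_0p,w_0q)$.
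\end{LEMMA}

\begin{proof}
Let $\varphi\in\hA^W$ be homogeneous of degree $k$. The part of $H_\varphi$ of
degree $k$ in $p$ is $\varphi(p)$. Let $G$ be its part of degree $k-1$. The
terms of degree $k$ in $\{H_\varphi,H\}=0$ give $p\cdot\partial_qG=0$. For
$p\in\mfc$ the function $G$ is thus constant along the ray $q+sp$, $s\geq0$, and
by lemma \ref{L_alg}(b) it tends to zero there. So $G=0$.

Put $v=\nabla\hat h(q)\in\mfc$. By \eqref{flow2},
\[
\varphi(\lambda(t)/t)=t^{-k}H_\varphi(q,p+tv)=\varphi(v+p/t)+O(t^{-2}),
\]
and this is a polynomial in $1/t$. We apply it to homogeneous generators
$\varphi_i$, which are coordinates on $\mfc$. For large $t>0$ it follows that
$\lambda(t)/t$ is a convergent power series in $1/t$ beginning with $v+p/t$.
This proves the claim for $\lambda(t)$, and it gives
$\dot\lambda=v+O(t^{-2})$.

Now $\hat U_\nu(\lambda(t))=1+O(t^{-2})$ and $\hat\Phi(\lambda(t))\to0$, so
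$\theta(t)$ is bounded by conservation of energy. Hamilton's equation reads
$\dot\lambda=\nabla\hat h(\theta)+O(t^{-2})$. As $\nabla\hat h$ is an injective
local diffeomorphism, $\theta(t)=q+O(t^{-2})$. For $t\to-\infty$ we argue in the
same way with $w_0\lambda(t)/t\in\mfc$.
\end{proof}

\begin{THEOREM}
\label{T_rat}
The flow of a rational RSvD model, assumed to be defined, is complete if and
only if \eqref{dcond} holds. In that case the wave maps
$\hat W_\pm\colon(\lambda,\theta)\mapsto(\lambda^\pm,\theta^\pm)$ are
symplectomorphisms from $\hP$ onto $\cP^\pm$, and the scattering map is
$\hat S(x,y)=(w_0x,w_0y)$.
\end{THEOREM}

\begin{proof}
The first claim is lemma \ref{L_complete}(ii). By lemma \ref{L_rat}, the wave
maps are the compositions of $\Psi^{-1}$ with the anti-symplectic bijections
$(q,p)\mapsto(p,q)$ and $(q,p)\mapsto(w_0p,w_0q)$.
\end{proof}

\subsection{Scattering in the presence of bound states}
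If \eqref{dcond} fails, some particles may stay near the boundary. The
factorization persists, provided that these particles are assigned imaginary
rapidities. Note that in the $BC_n$ case each function $e^{\Delta_a}$ extends
meromorphically to $\bC^n$.

\begin{THEOREM}
\label{T_bound}
Let $H$ be the hyperbolic $BC_n$ van Diejen or Sutherland Hamiltonian, and
assume \eqref{cond}. Every $z\in\cP$ outside a proper analytic subset has a
spectral value with $\lambda_1>\dots>\lambda_k>0$ and
$\lambda_{k+1},\dots,\lambda_n\in\ri\bR$, for some $0\leq k\leq n$. On its
trajectory $q_{k+1},\dots,q_n$ are bounded. For $a\leq k$ and $t\to\pm\infty$ we
have
\be
q_a(t)=|t|v_a+q_a^\pm+O(e^{-r|t|}),\qquad
e^{q_a^++q_a^-}=e^{\Delta_a(\lambda)},
\ee
where $v=\nabla h(\lambda)$ and $r>0$.
\end{THEOREM}

\begin{proof}
For large $M$, the function
$\varphi=d^M\prod_i\prod_{\nu\in W\omega_i}\hat V_\nu$ is a non-zero element of
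$\hA^W$ which vanishes at every non-generic $\lambda$. We discard the zero set
of $H_\varphi$. By lemma \ref{L_lift} we then have
$z\sim(\lambda,\tilde\theta)$ with $\lambda$ generic. Put $y_a=\cosh\lambda_a$,
or $y_a=\lambda_a^2/2$ in the non-relativistic regime. Since $d(\lambda)\neq0$,
the $y_a$ are distinct and the $v_a$ are non-zero. By lemma \ref{L_alg}(b), the
set of the $y_a$ is stable under complex conjugation. For a real polynomial
$P$, the flow belonging to the invariant $\sum_aP(y_a)$ shifts
$\tilde\theta_a$ by $tP'(y_a)v_a$. Along these flows
\[
0<\hat h(q)=\sum_a\big(E_ae^{\tilde\theta_a}+E_a'e^{-\tilde\theta_a}\big)
+\hat\Phi(\lambda)
\]
with non-zero constants $E_a,E_a'$.

Suppose that $y_1$, say, is not real. We may assume
$\lambda_2=\overline{\lambda_1}$. By interpolation we can shift
$(\tilde\theta_1,\tilde\theta_2)$ by $(\zeta,\bar\zeta)$, for any $\zeta\in\bC$,
while keeping the other $\tilde\theta_a$ fixed. For
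$\operatorname{Re}\zeta\geq0$ this gives
$\hat h(q)=b_1e^\zeta+b_2e^{\bar\zeta}+O(1)$ with $b_1b_2\neq0$. The leading
part is unbounded and changes sign under $\zeta\mapsto\zeta+\ri\pi$, which
contradicts positivity. So all $y_a$ are real.

Suppose next that $y_a<-1$ in the relativistic regime. Then $v_a$ is real, and
we can send $\tilde\theta_a$ alone to $+\infty$ in the real direction. In
$K^\flat=\{\hat H,\{\hat H,h\}\}$ the coefficient of $e^{2\tilde\theta_a}$ is
$y_aE_a^2$. Hence $K/\hat h(q)^2\to y_a<0$, contradicting \eqref{K}. This
proves the claim on the spectral value.

Under the flow of $H$ we have $\tilde\theta(t)=\tilde\theta+tv$, where
$v_1>\dots>v_k>0$ and the other $v_a$ are imaginary. The exponents in
$m_j^\flat$ are vectors in $\{0,\pm1\}^n$ with at most $j$ non-zero entries. So
for $j\leq k$ and $t\to\pm\infty$,
\[
m_j(q(t))=\hat V_{\pm\omega_j}(\lambda)e^{\pm\omega_j\cdot\tilde\theta}
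e^{|t|(v_1+\dots+v_j)}\big(1+O(e^{-r|t|})\big),
\]
whereas $m_{k+1}(q(t))=O(e^{|t|(v_1+\dots+v_k)})$ if $k<n$. As in lemma
\ref{L_asym}, it follows that $q_{k+1}$ is bounded and that $q_1,\dots,q_k$
have the stated asymptotics, with
$\exp\sum_{a\leq j}q_a^\pm=\hat V_{\pm\omega_j}e^{\pm\omega_j\cdot\tilde\theta}$.
It remains to note that
$\hat V_{\omega_j}\hat V_{-\omega_j}=\prod_{a\leq j}e^{\Delta_a}$.
\end{proof}

\section{Discussion}
\label{S_disc}
By \eqref{Delta} and \eqref{S}, each positive root contributes to the phase
shift exactly what it would contribute in rank one, and this contribution is
the logarithm of the interaction function of the dual model. The duality also
determines the range of the couplings: a complete model is a pure soliton
system precisely when its dual is complete.

The models of \cite{P13}, with couplings $\mu,\nu,\kappa$, are recovered in
the non-relativistic $BC_n$ case by setting $g=\mu^2$, $C=\nu\kappa$ and
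$D=\nu^2+\kappa^2$. Our $q$ and $\theta$ correspond to $2q$ and $-2\theta$
there. The couplings admitted in \cite{P13} fill the region $D\geq2C\geq0$,
$D>0$. By theorems \ref{T_main} and \ref{T_rat}, the exact pure soliton range
is the larger region $C\geq0$, $D>-2C$, and the Sutherland scattering formula
holds on the whole half-plane $D>-2C$.

Our classification of the pure soliton systems takes place within the
Sutherland and the RSvD families with positive pair couplings. We do not prove
that other interactions are excluded, so this part of the problem posed in
\cite{P13} is not settled here, and neither is its quantum version. Also, when
\eqref{dcond} fails, theorem \ref{T_bound} leaves out a null set of
trajectories. Describing them would require an extension of $\Psi$ to the
non-generic spectral values.

\end{document}
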